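# SPLITTING OF LIFTINGS BY EXTENSION OF BOOLEAN HOMOMORPHISMS

Claude

*Autonomous unpublished manuscript*

Let $R$ be a probability on a product $X\times Y$ with separable first marginal and with a product regular conditional probability $\{S_y:y\in Y\}$. Strauss, Macheras and Musiał [*Ann. Probab.* **32** (2004) 2389–2408] found liftings $\pi$ for $\widehat R$ and $\sigma_y$ for $\widehat S_y$ such that $[\pi(E)]^y=\sigma_y([\pi(E)]^y)$ for all $E$ and all $y$. We give a short proof, in which an arbitrary lifting for $\widehat R$ is corrected on each fibre by Sikorski's extension theorem. The same method gives their second theorem, on absolutely continuous measures and the rectangle formula. An example shows that separability cannot be omitted from the first theorem.

**1. Preliminaries.** The completion of a probability space $(Z,\mathfrak Z,S)$ is written $(Z,\widehat{\mathfrak Z},\widehat S)$. The two spaces have the same measure algebra $\mathbb M(S)$, which is a complete Boolean algebra. The class of a set $A$ is $A^\bullet$.

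A *density* on a $\sigma$-algebra $\mathfrak C\subseteq\widehat{\mathfrak Z}$ is a map $\tau:\mathfrak C\to\widehat{\mathfrak Z}$ preserving $\varnothing$, $Z$ and finite intersections, such that $\tau(C)=C$ a.e. and $\tau(C)$ depends only on $C^\bullet$. A *lifting* is a density that also preserves complements, and $\Lambda(\widehat S)$ is the set of liftings on $\widehat{\mathfrak Z}$. We apply liftings to classes as well as to sets. They act on bounded measurable functions by linearity and uniform approximation (see [4]).

Besides Lévy's martingale convergence theorem, we need two classical results.

(L) *If $\tau$ is a density on a $\sigma$-algebra $\mathfrak C\subseteq\widehat{\mathfrak Z}$, then some $\sigma\in\Lambda(\widehat S)$ satisfies $\tau(C)\subseteq\sigma(C)$ for all $C\in\mathfrak C$* ([2], 341N and 341J; cf. [3]).

(S) *A Boolean homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra* ([8], Theorem 33.1).

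The first is the usual extension form of the lifting theorem. If $\tau$ is itself a lifting, taking complements shows that $\sigma$ extends $\tau$.

Fix probability spaces $(X,\mathfrak A,P)$ and $(Y,\mathfrak B,Q)$ and a probability $R$ on $\Sigma:=\mathfrak A\otimes\mathfrak B$ with marginals $P$ and $Q$. Let $\widehat\Sigma$ be the $R$-completion of $\Sigma$, and put $E^y:=\{x:(x,y)\in E\}$. We call $P$ *separable* if some countably generated $\sigma$-algebra is dense in $\mathfrak A$ for the pseudometric $P(A\triangle A')$.

A *product regular conditional probability* (product r.c.p.) is a family $\{S_y:y\in Y\}$ of probabilities on $\mathfrak A$ such that, for every measurable rectangle $F$, the function $y\mapsto S_y(F^y)$ is $\mathfrak B$-measurable and has $Q$-integral $R(F)$. By the Dynkin class theorem, this then holds for all $F\in\Sigma$. Each $E\in\widehat\Sigma$ lies between two members of $\Sigma$ of equal measure, so
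$$\widehat R(E)=0\iff E^y\text{ is }\widehat S_y\text{-null for almost all }y\qquad(E\in\widehat\Sigma).\tag{F}$$
The domain of $\widehat S_y$ is denoted by $\widehat{\mathfrak A}_y$.

Strauss, Macheras and Musiał [9] looked for $\pi\in\Lambda(\widehat R)$ and $\sigma_y\in\Lambda(\widehat S_y)$ with the splitting property
$$[\pi(E)]^y=\sigma_y([\pi(E)]^y)\qquad(E\in\widehat\Sigma,\ y\in Y)\tag{SP}$$
and, for a lifting $\rho$ on $Y$, with the rectangle formula
$$\pi(A\times B)=\bigcup_{y\in\rho(B)}\sigma_y(A)\times\{y\}\qquad(A\in\mathfrak A,\ B\in\mathfrak B).\tag{RF}$$
The case $R=P\otimes Q$ had been settled in [7]. Theorem 3.6 of [9] gives (SP) whenever $P$ is separable. Theorem 2.6 of [9] gives (SP) and (RF), for a suitable product r.c.p. and a suitable $\rho$, whenever $R\ll P\otimes Q$. The latter case was taken up again in [5].

Our main purpose is to simplify the proof of the first theorem. The proof in [9] builds compatible liftings on the product and on the fibres over a sequence of finite algebras. It passes to a limit density through a section formula for conditional expectations, and then enlarges this density by a maximality argument. Musiał [6] has recently obtained (SP) without separability, for an extension of $\widehat R$ by further null sets, using a transfinite version of the same scheme.

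In Section 2 no density is built on the product, and the compatibility and maximality arguments disappear. The $\sigma_y$ are chosen first. We then take any lifting $\lambda$ for $\widehat R$ and observe that $E\mapsto[\lambda(E)]^y$ is already a Boolean homomorphism on the algebra of those $E$ for which this section is measurable. An application of (S) finishes the proof.

The individual tools are not new. Both (L) and the martingale formula for a density are used in Section 3 of [9], and (S) is used in Lemma 2.1 of [9] to handle a null set of fibres in the absolutely continuous case. The measurability condition defined below corresponds to the notion of a marginal lifting (see [1]), and a form of it occurs in [6], Section 3.

Section 3 derives the second theorem from the same lemma. Section 4 shows that separability is needed in the first theorem, and that Theorem 2.3 of [9] requires an additional hypothesis.

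**2. Arbitrary probability measures.** Let $\{S_y:y\in Y\}$ be a product r.c.p. For a family $\sigma=\{\sigma_y\}$ of densities or liftings, write
$$F^\sigma:=\{(x,y):x\in\sigma_y(F^y)\}.$$
By (F), $F^\sigma=F$ a.e. whenever $F\in\Sigma$ and $F^\sigma\in\widehat\Sigma$. We call a family of liftings $\sigma_y\in\Lambda(\widehat S_y)$ *measurable* if $F^\sigma\in\widehat\Sigma$ for every $F\in\Sigma$.

LEMMA 2.1. *If $P$ is separable, then a measurable family of liftings exists.*

PROOF. Take successively finer finite partitions $\mathcal P_n$ of $X$ that generate a dense $\sigma$-algebra $\mathfrak D\subseteq\mathfrak A$. For $x\in C\in\mathcal P_n$, let $p_n(x,y,\cdot)$ be the probability $S_y(\,\cdot\mid C)$ if $S_y(C)>0$, and $S_y$ otherwise. Put
$$\tau_y(D):=\{x:p_n(x,y,D)\to1\}\qquad(D\in\mathfrak D).$$
Lévy's theorem gives $\tau_y(D)=D$ a.e. $(S_y)$. Each $p_n(x,y,\cdot)$ is a probability vanishing on $S_y$-null sets, so $\tau_y$ is a density on $\mathfrak D$. By (L), choose $\sigma_y\in\Lambda(\widehat S_y)$ dominating $\tau_y$.

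Let $F\in\mathfrak D\otimes\mathfrak B$. The functions $(x,y)\mapsto p_n(x,y,F^y)$ are $\Sigma$-measurable, because the functions $y\mapsto S_y(F^y\cap C)$ are measurable. Hence $F^\tau\in\Sigma$, and likewise $(F^c)^\tau\in\Sigma$. Both outer terms in
$$F^\tau\subseteq F^\sigma\subseteq\bigl((F^c)^\tau\bigr)^c\tag{1}$$
therefore equal $F$ a.e., and so $F^\sigma\in\widehat\Sigma$.

Since $\mathfrak D$ is a dense $\sigma$-algebra, every member of $\mathfrak A$ equals a member of $\mathfrak D$ a.e. $(P)$. Thus every $G\in\Sigma$ equals some $F\in\mathfrak D\otimes\mathfrak B$ a.e. $(R)$. By (F), $G^\sigma\triangle F^\sigma\subseteq X\times N$ for a $Q$-null set $N$, whence $G^\sigma\in\widehat\Sigma$. □

LEMMA 2.2. *Let $\{\sigma_y\}$ be a measurable family of liftings. For each $y$, let $h_y$ be a Boolean homomorphism from a subalgebra $\mathbb E_y$ of $\mathbb M(R)$ into $\mathbb M(S_y)$. Suppose that, for each $F\in\Sigma$,*
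$$F^\bullet\in\mathbb E_y\quad\text{and}\quad h_y(F^\bullet)=(F^y)^\bullet\qquad\text{for almost all }y.\tag{2}$$
*Then some $\pi\in\Lambda(\widehat R)$ satisfies* (SP), *and $[\pi(E)]^y=\sigma_y(h_y(E^\bullet))$ whenever $E^\bullet\in\mathbb E_y$.*

PROOF. Extend each $h_y$ to $\mathbb M(R)$ by (S), and define $\pi(E)$ through its sections:
$$[\pi(E)]^y:=\sigma_y(h_y(E^\bullet))\qquad(E\in\widehat\Sigma,\ y\in Y).$$
Then $\pi$ is a Boolean homomorphism into the power set of $X\times Y$, the set $\pi(E)$ depends only on $E^\bullet$, and (SP) holds. Given $E$, take $F\in\Sigma$ with $F^\bullet=E^\bullet$. By (2), $\pi(E)\triangle F^\sigma\subseteq X\times N$ for a $Q$-null set $N$. So $\pi(E)\in\widehat\Sigma$ and $\pi(E)=F^\sigma=E$ a.e. □

THEOREM 2.3 ([9], Theorem 3.6). *Let $P$ be separable and let $\{S_y:y\in Y\}$ be any product r.c.p. for $R$. Then there are $\sigma_y\in\Lambda(\widehat S_y)$, $y\in Y$, and $\pi\in\Lambda(\widehat R)$ satisfying* (SP). *Moreover, $[\pi(g)]^y=\sigma_y([\pi(g)]^y)$ for all $y$ and all bounded $\widehat\Sigma$-measurable $g$.*

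PROOF. Take $\{\sigma_y\}$ from Lemma 2.1 and any $\lambda\in\Lambda(\widehat R)$. Set
$$\mathbb E_y:=\{a\in\mathbb M(R):[\lambda(a)]^y\in\widehat{\mathfrak A}_y\},\qquad h_y(a):=([\lambda(a)]^y)^\bullet.$$
Since $a\mapsto[\lambda(a)]^y$ preserves the Boolean operations, $\mathbb E_y$ is a subalgebra and $h_y$ is a homomorphism. Condition (2) is (F) applied to the null set $\lambda(F)\triangle F$. Lemma 2.2 now gives (SP). The identity for functions follows by linearity and uniform approximation. □

REMARK 2.4. (a) For a prescribed $\rho\in\Lambda(\widehat Q)$, (L) allows us to take $\lambda$ with $\lambda(X\times B)=X\times\rho(B)$ for all $B\in\mathfrak B$. Then also $\pi(X\times B)=X\times\rho(B)$.

(b) For arbitrary $P$, a family $\{\sigma_y\}$ admits a lifting $\pi$ with (SP) if and only if it is measurable. The last proof shows sufficiency. Conversely, (SP) and (F) give $[\pi(F)]^y=\sigma_y(F^y)$ for almost all $y$, so $F^\sigma\in\widehat\Sigma$.

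**3. Absolutely continuous measures.** Here $P$ is arbitrary. As in [9], Section 2, $Q$ is complete, and we fix $\rho\in\Lambda(Q)$. We consider two conditions on a product r.c.p., the second of which comes from [9].

(AC) There is a $\Sigma$-measurable $f\ge0$ such that $dS_y=f^y\,dP$ for almost all $y$.

(IT) If $R(A\times B)=0$, then $S_y(A)=0$ for every $y\in\rho(B)$.

In (AC) we always put $f^y=1$ for the exceptional $y$. Note that (AC) implies $R\ll P\otimes Q$.

The first lemma is known from [7]. To keep the paper self-contained we prove it, by carrying one extra condition through the standard proof of the lifting theorem. A single lifting $\theta$ is regarded as a constant family.

LEMMA 3.1. *There is $\theta\in\Lambda(\widehat P)$ such that $F^\theta$ is $P\widehat\otimes Q$-measurable for every $F\in\Sigma$.*

PROOF. Consider the pairs $(\mathfrak C,\theta)$ in which $\mathfrak C\subseteq\widehat{\mathfrak A}$ is a $\sigma$-algebra containing the $\widehat P$-null sets, $\theta$ is a lifting on $\mathfrak C$, and $F^\theta$ is $P\widehat\otimes Q$-measurable for all $F\in\mathfrak C\otimes\mathfrak B$. Order them by extension. The sets of measure $0$ or $1$ provide one such pair.

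If a chain has no countable cofinal subset, its union is an upper bound, since a member of a product $\sigma$-algebra involves only countably many rectangles. Otherwise let $(\mathfrak C_n,\theta_n)$ be increasing and cofinal. On $\mathfrak C:=\sigma(\bigcup_n\mathfrak C_n)$ put
$$\tau(A):=\{x:\theta_n(E(\chi_A\mid\mathfrak C_n))(x)\to1\}.$$
As in Lemma 2.1, $\tau$ is a density. It extends every $\theta_n$, and hence so does a lifting $\theta$ on $\mathfrak C$ dominating it.

Let $F\in\mathfrak C\otimes\mathfrak B$. A Dynkin class argument gives a bounded $\mathfrak C_n\otimes\mathfrak B$-measurable $g_n$ such that each $g_n^y$ is a version of $E(\chi_{F^y}\mid\mathfrak C_n)$. Uniform approximation of $g_n$ by simple functions shows that $(x,y)\mapsto\theta_n(g_n^y)(x)$ is $P\widehat\otimes Q$-measurable. So $F^\tau$ and $(F^c)^\tau$ are measurable, and then $F^\theta$ is measurable as in (1). Thus $(\mathfrak C,\theta)$ is an upper bound.

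Now let $(\mathfrak C,\theta)$ be a maximal pair and let $H\in\widehat{\mathfrak A}$. Put $u:=E(\chi_H\mid\mathfrak C)$, $U:=\theta(\{u=0\})$ and $V:=\theta(\{u=1\})$. After changing $H$ by a null set, we have $V\subseteq H\subseteq U^c$. For $A,A'\in\mathfrak C$ set
$$\theta'\bigl((A\cap H)\cup(A'\setminus H)\bigr):=(\theta(A)\cap H)\cup(\theta(A')\setminus H).$$
If $A\cap H$ is null then $\theta(A)\subseteq U$, and if $A'\setminus H$ is null then $\theta(A')\subseteq V$. Hence $\theta'$ is a well-defined lifting on $\mathfrak C':=\sigma(\mathfrak C\cup\{H\})$ extending $\theta$. Each $F\in\mathfrak C'\otimes\mathfrak B$ agrees on $H\times Y$ and on $H^c\times Y$ with sets $F_1,F_2\in\mathfrak C\otimes\mathfrak B$, respectively, and $F^{\theta'}$ agrees there with $F_1^\theta,F_2^\theta$. Maximality gives $H\in\mathfrak C$, so $\mathfrak C=\widehat{\mathfrak A}$. □

LEMMA 3.2. *Under* (AC), *a measurable family of liftings exists.*

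PROOF. Take $\theta$ from Lemma 3.1 and put $W:=\{f>0\}$. For the exceptional $y$ in (AC), choose $\sigma_y$ arbitrarily. For the other $y$, the set $\theta(W^y)$ has $\widehat S_y$-measure one. Choose $r_y:X\to\theta(W^y)$ equal to the identity on that set, and put $\sigma_y(A):=r_y^{-1}(\theta(A))$ for $A\in\mathfrak A$.

This is a Boolean homomorphism with $\sigma_y(A)=A$ a.e. $(\widehat S_y)$. If $S_y(A)=0$, then $P(A\cap W^y)=0$, so $\sigma_y(A)=\varnothing$. Hence $\sigma_y$ determines a lifting for $\widehat S_y$. Finally, $F^\sigma$ agrees with $F^\theta$ at the points $(x,y)\in W^\theta$ with $y$ not exceptional, and these form a set of $\widehat R$-measure one. □

Write $z\to y$ for convergence along the filter generated by $\{B\in\mathfrak B:y\in\rho(B)\}$. Such limits are unaffected by changes on a null set of $z$.

LEMMA 3.3. *If $u$ is $\Sigma$-measurable and every $u^y$ is $P$-integrable, then $\lim_{z\to y}\|u^z-u^y\|_{L^1(P)}=0$ for almost all $y$.*

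PROOF. The function $u$ is $\mathfrak D\otimes\mathfrak B$-measurable for some countably generated $\mathfrak D\subseteq\mathfrak A$. Let $(V_k)$ be a countable base of open balls in $L^1(P|\mathfrak D)$. By Fubini's theorem, $B_k:=\{z:u^z\in V_k\}\in\mathfrak B$. The assertion holds outside the null set $\bigcup_k(B_k\setminus\rho(B_k))$. □

THEOREM 3.4. *Under* (AC) *and* (IT), *there are $\sigma_y\in\Lambda(\widehat S_y)$ and $\pi\in\Lambda(\widehat R)$ satisfying* (SP) *and* (RF).

PROOF. Let $N$ be a null set containing the exceptional points of (AC) and those of Lemma 3.3 for $u=f$. Give $\mathbb M(S_y)$ the metric $S_y(A\triangle A')$ and set
$$k_y(F):=\lim_{z\to y}(F^z)^\bullet\in\mathbb M(S_y).$$
The Boolean operations are continuous. So the sets $F\in\Sigma$ for which the limit exists form an algebra, on which $k_y$ is a homomorphism. This algebra contains the rectangles, with
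$$k_y(A\times B)=A^\bullet\ \text{ if }y\in\rho(B),\qquad k_y(A\times B)=0\ \text{ otherwise}.\tag{3}$$
For $y\in N$, restrict $k_y$ to finite unions of rectangles.

Each $k_y$ vanishes on the $R$-null sets $F$ in its domain. For $y\in N$ this follows from (IT). For $y\notin N$, we have $S_z(F^z)=0$ for almost all $z$, and hence $S_y(F^z)\le\|f^z-f^y\|_{L^1(P)}$ for almost all $z$; the right side tends to $0$. Thus $h_y(F^\bullet):=k_y(F)$ defines a homomorphism on a subalgebra of $\mathbb M(R)$.

For $F\in\Sigma$, Lemma 3.3 gives $\lim_{z\to y}P(F^z\triangle F^y)=0$ for almost all $y$. As $S_y\ll P$ for $y\notin N$, condition (2) follows. Lemmas 3.2 and 2.2 yield (SP), and (3) yields (RF). □

THEOREM 3.5 ([9], Theorem 2.6). *If $R\ll P\otimes Q$, then there are a product r.c.p. $\{T_y:y\in Y\}$ and liftings $\rho'\in\Lambda(Q)$, $\sigma_y\in\Lambda(\widehat T_y)$ and $\pi\in\Lambda(\widehat R)$ for which* (IT), (SP) *and* (RF) *hold, with $T_y,\rho'$ in place of $S_y,\rho$.*

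PROOF. Choose a Radon–Nikodym derivative $f\ge0$ of $R$ with $\int f^y\,dP=1$ for all $y$, and put $dS_y:=f^y\,dP$. Let $N$ be the null set of Lemma 3.3 for $u=f$. We remove it by the device of [9], Lemma 2.4. Let $r:Y\to Y\setminus N$ be the identity off $N$ and constant on $N$, and set
$$T_y:=S_{r(y)},\qquad\rho'(B):=r^{-1}(\rho(B)).$$
Then $\rho'\in\Lambda(Q)$, and $\{T_y\}$ is a product r.c.p. satisfying (AC).

Suppose that $R(A\times B)=0$ and $y\in\rho'(B)$. Then $r(y)\in\rho(B)\setminus N$, and $S_z(A)=0$ for almost all $z\in B$. Hence $T_y(A)=\lim_{z\to r(y)}S_z(A)=0$. So (IT) holds and Theorem 3.4 applies. □

**4. An example.** Musiał ([6], Section 3) points out that his lifting cannot in general be expected to take values in $\widehat\Sigma$. In the following example no lifting for $\widehat R$ splits, although $R=P\otimes Q$ and (IT) holds.

EXAMPLE 4.1. Let $I$ have cardinality $\aleph_2$, and let $P$ be the fair coin measure on the product $\sigma$-algebra of $X=\{0,1\}^I$. Let $Y$ be the set of two-element subsets of $I$, with the countable–cocountable probability $Q$, which is complete. For $y=\{\alpha,\beta\}$ put
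$$S_y:=P(\,\cdot\mid x_\alpha=x_\beta).$$
A set $A\in\mathfrak A$ depends on a countable set of coordinates, and $S_y(A)=P(A)$ unless $y$ is contained in that set. So $\{S_y\}$ is a product r.c.p. for $R=P\otimes Q$. It satisfies (IT), because $S_y\le2P$.

Suppose that $\pi$ and $\{\sigma_y\}$ satisfy (SP). Let $A_\alpha:=\{x:x_\alpha=1\}$. By Fubini's theorem there is a countable $Z_\alpha\subseteq Y$ such that, for $y\notin Z_\alpha$, the section $[\pi(A_\alpha\times Y)]^y$ equals $A_\alpha$ a.e. $(\widehat P)$, and hence a.e. $(\widehat S_y)$. By (SP) this section is $\sigma_y(A_\alpha)$. Thus
$$\sigma_y(A_\alpha)=A_\alpha\quad\text{a.e. }(\widehat P)\qquad(y\notin Z_\alpha).\tag{4}$$
Take $J\subseteq I$ of cardinality $\aleph_1$. Choose $\beta\notin J$ lying in no pair from $\bigcup_{\alpha\in J}Z_\alpha$, and then $\alpha\in J$ lying in no pair from $Z_\beta$. Then $y:=\{\alpha,\beta\}\notin Z_\alpha\cup Z_\beta$. Since $S_y(A_\alpha\triangle A_\beta)=0$, we have $\sigma_y(A_\alpha)=\sigma_y(A_\beta)$. Now (4) gives $P(A_\alpha\triangle A_\beta)=0$, whereas this measure is $1/2$.

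REMARK 4.2. Theorem 2.3 of [9] states the conclusion of our Theorem 3.4 under (IT) alone, and the example shows that this is too general. The proof of Theorem 2.2 of [9], on which it rests, needs $P$ and $S_y$ to have the same null sets inside the $y$-section of the support of $R$, for almost all $y$. Here that fails for every $y$.

For separable $P$ the statement is correct, because (IT) then implies (AC). Indeed, (IT) with $B=Y$ gives $S_y\ll P$ for all $y$, so $R$ has a derivative $f$ with respect to $P\otimes Q$. For almost all $y$, the measures $S_y$ and $f^y\,dP$ agree on a countable dense family, and hence on $\mathfrak A$.

**5. An application to stochastic processes.** The application in [9], Theorem 5.1, follows as it does there.

COROLLARY 5.1. *Suppose that $P$ is separable or that* (AC) *holds. Then there are $\sigma_y\in\Lambda(\widehat S_y)$ such that, for every uniformly bounded $\widehat R$-measurable process $\{\xi_y\}_{y\in Y}$ on $(X,\mathfrak A,P)$, the modification $\{\sigma_y(\xi_y)\}_{y\in Y}$ is $\widehat R$-measurable.*

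PROOF. Lemma 2.1 or 3.2, together with Remark 2.4(b), provides $\{\sigma_y\}$ and $\pi$ satisfying (SP). Put $\xi(x,y):=\xi_y(x)$. By (F) and (SP), $\sigma_y(\xi_y)=[\pi(\xi)]^y$ for almost all $y$, and $\pi(\xi)$ is $\widehat R$-measurable. □
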